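\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A sharp minimum degree bound\\for forcing a planar minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Seymour asked which graphs $H$ on $h$ vertices are minors of every graph with minimum degree at least $h-1$.
We prove that all sufficiently large planar graphs have this property. The bound $h-1$ is sharp.
More generally, in any class with strongly sublinear separators, the property holds for every large 5-colourable graph with at most two nearly universal vertices. Five cannot be replaced by six.
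This extends a theorem of Norin and Turcotte on bipartite graphs of bounded degree.
For every graph in such a class we also determine asymptotically the minimum degree that forces it as a minor.
The exact result is obtained by joining two rooted models across a separation whose order is selected from a doubling sequence.

\medskip
\noindent\textbf{Keywords}\quad Graph minor, minimum degree, planar graph, rooted minor, separator.

\smallskip
\noindent\textbf{MSC 2020}\quad 05C83, 05C35, 05C15.
\end{abstract}

\section{Introduction}
We consider finite simple graphs, and $h$ always denotes the number of vertices of the target graph $H$. Let $\delta^*(H)$ be the least integer $k$ such that every nonempty graph of minimum degree at least $k$ has an $H$ minor. The graph $K_{h-1}$ shows that $\delta^*(H)\ge h-1$. Equality holds for trees, by greedy embedding. For complete graphs, Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} showed that the correct order is $h\sqrt{\log h}$.

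Seymour~\cite{Sey17} asked which graphs satisfy $\delta^*(H)=h-1$; see~\cite[Question~1.3]{NT23}. For these graphs, every $H$-minor-free graph is $(h-2)$-degenerate. Greedy colouring then gives the bound $h-1$ suggested by Hadwiger's conjecture, even for list and correspondence colouring. Fischer and Steiner~\cite{FS24} showed that the list bound fails for all large $H$ of linear connectivity, so the question is mainly about sparse targets.

A class $\F$ has \emph{strongly sublinear separators} if it is closed under subgraphs and there are $c>0$ and $0<\theta<1$ with the following property. Every $n$-vertex member has a separation $(A,B)$ of order at most $cn^\theta$ with $|A\setminus B|,|B\setminus A|\le2n/3$. Planar graphs form such a class~\cite{LT79}. Norin and Turcotte~\cite[Theorem~1.4]{NT23} proved that $\delta^*(H)=h-1$ for all large bipartite $H\in\F$ of bounded maximum degree. They also showed that none of these hypotheses can simply be dropped. We answer Seymour's question for all large planar graphs, with no restriction on degrees or chromatic number.

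\begin{theorem}\label{thm:main}
There is an integer $h_0$ such that, for $h\ge h_0$, every graph of minimum degree at least $h-1$ contains every planar graph on $h$ vertices as a minor.
\end{theorem}

The extremal number of edges for minors from such classes was studied by Haslegrave, Kim and Liu~\cite{HKL22} and by Hendrey, Norin and Wood~\cite{HNW22}. An edge count cannot give Theorem~\ref{thm:main}. If $H$ consists of $h/4$ disjoint copies of $K_4$, then $K_{3h/4-1,n}$ has no $H$ minor, although its average degree tends to $3h/2-2$.

Let $\alpha_r(H)$ be the largest order of an $r$-colourable induced subgraph of $H$. Theorem~\ref{thm:main} is a case of the following result, which also contains the theorem of Norin and Turcotte.

\begin{theorem}\label{thm:exact}
Let $\F$ have strongly sublinear separators, and let $0<\gamma\le1$. Suppose that $H\in\F$, that $h$ is sufficiently large in terms of $\F$ and $\gamma$, and that
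\begin{enumerate}
\item[(i)] $\alpha_r(H)\ge\dfrac{r-2+\gamma}{r-1}\,h$ for every $r\ge2$, and
\item[(ii)] at most two vertices of $H$ have degree greater than $(1-\gamma)h$.
\end{enumerate}
Then $\delta^*(H)=h-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:exact}]
Take $\gamma=1/5$. Any 5-colourable graph has $\alpha_r(H)\ge\min\{r,5\}h/5$, which gives (i). Three vertices of degree greater than $4h/5$ have more than $2h/5$ common neighbours. A large planar graph therefore satisfies (ii), since it contains no $K_{3,3}$.
\end{proof}

Without (i) and (ii) we obtain an asymptotic formula. Put
\[
\tau_r(H)=\Bigl(1-\frac1r\Bigr)\bigl(2h-\alpha_r(H)\bigr),\qquad
\tau(H)=\sup_{r\ge2}\tau_r(H).
\]
Letting $r$ tend to infinity shows that $\tau(H)\ge h$. Up to a factor of two, this is the Tur\'an-graph parameter of~\cite{HNW22}.

\begin{theorem}\label{thm:asym}
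Let $\F$ have strongly sublinear separators. For $H\in\F$, as $h\to\infty$,
\[
\delta^*(H)=(1+o(1))\,\tau(H).
\]
\end{theorem}

Condition (i) is sharp up to the margin $\gamma$. In a model of $H$ in an $r$-partite graph, the singleton branch sets represent an $r$-colourable induced subgraph. The model therefore uses at least $2h-\alpha_r(H)$ vertices. The balanced complete $r$-partite graph on $n=2h-\alpha_r(H)-1$ vertices thus has no $H$ minor. Its minimum degree is $n-\lceil n/r\rceil\ge(1-1/r)(n-1)$. Hence
\begin{equation}\label{eq:lower}
\delta^*(H)>\tau_r(H)-1\qquad(r\ge2).
\end{equation}
In particular, $\delta^*(H)=h-1$ requires $\alpha_r(H)>(r-2)h/(r-1)$ for every $r\ge2$. A disjoint union of copies of $K_6$ fails this test at $r=3$. So 5-colourability implies (i), whereas 6-colourability does not suffice for the conclusion. We do not know whether two is the best number in (ii), or whether Theorem~\ref{thm:main} holds for small $h$.

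One step of our proof loosely parallels the joining argument of Chang, Deng, Tang and Yang~\cite[Lemma~3.9]{CDTY26}, developed within the fragment framework of Dvo\v r\'ak, Norin and Rahman~\cite{DNR26}. There, a rooted model on one side of a 5-separation supplies what the other side lacks. We take a similar step for separations of arbitrary order. A nearly complete fragment with boundary of order $b$ lacks only $O(b)$ vertices. The target has a piece of that size with $o(b)$ attachments, and the other side supplies a rooted model of this piece. To make the two sides sufficiently linked, we follow nested minimal fragments while doubling the allowed boundary.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:rooted} treats nearly complete fragments and proves the joining lemma. Section~\ref{sec:insep} shows that a well-connected fragment contains $H$ unless it is nearly complete. Its division according to the order of the fragment, and its use of small dense subgraphs, follow~\cite{HNW22,NT23}. The two parts are combined in Section~\ref{sec:proofs}.

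\section{Preliminaries}\label{sec:prelim}
A \emph{model} of $H$ in $G$ assigns disjoint nonempty connected branch sets to the vertices of $H$, so that adjacent vertices receive sets joined by an edge. Suppose that distinct \emph{roots} $z_x\in V(G)$ are given for the vertices $x$ of some set $N\subseteq V(H)$. The model is \emph{rooted} if the branch set of each $x\in N$ contains $z_x$. The \emph{density} of $G$ is $|E(G)|/|V(G)|$. A vertex is not counted among its own nonneighbours.

A \emph{fragment} is a nonempty vertex set $Y$. Its \emph{boundary} $\dd Y$ consists of the vertices outside $Y$ with a neighbour in $Y$. It is \emph{$b$-minimal} if $|\dd Y|\le b$ and no fragment properly contained in $Y$ has boundary of size at most $b$. A set $Y$ is \emph{$k$-inseparable} in $G$ if, whenever $|T|\le k$, the vertices of $Y\setminus T$ lie in a single component of $G-T$. This property passes to subsets. By Menger's theorem, two subsets of $Y$ of size at least $p$, where $p\le k$, are joined by $p$ disjoint paths of $G$.

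\begin{theorem}\label{thm:inputs}
We use these known results.
\begin{enumerate}
\item A graph of average degree at least $4k$ has a $k$-connected subgraph~\cite{Mad72}.
\item In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by disjoint paths~\cite{TW05}.
\item There is a constant $C_0$ such that, for all $D>0$, a graph of density $\rho\ge C_0$ has either a minor of density at least $D$, or a subgraph with at most $C_0D^3/\rho^2$ vertices and density at least $\rho^2/(C_0D)$~\cite[Theorem~2.4, with $\delta=1$]{NPS23}.
\item Let $d,y\ge2$. Let $F$ and $J$ have $n$ vertices. Suppose that $F$ is $d$-degenerate with maximum degree $\Delta$, and that each vertex of $J$ has at most $y$ nonneighbours. If $n>\max\{40\Delta\ln y,\,40dy\}$, then $J$ contains a copy of $F$~\cite{BKN08}.
\item A graph of maximum degree less than $k$ has a proper $k$-colouring whose class sizes differ by at most one~\cite{HS70}.
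\item For fixed $q$, an $n$-vertex graph with no $K_{q,q}$ subgraph has $o(n^2)$ edges~\cite{KST54}.
\end{enumerate}
\end{theorem}

Fix a class $\F$ with strongly sublinear separators, with constants $c$ and $\theta$. All later constants may depend on $\F$. The first lemma is a form of Frederickson's division argument~\cite{Fre87}.

\begin{lemma}\label{lem:piece}
There are constants $C$ and $m_0$ such that, for $H\in\F$ and $m_0\le m\le h$, some $W\subseteq V(H)$ satisfies
\[
m\le|W|<4m,\qquad|\dd W|\le C|W|^\theta.
\]
\end{lemma}
\begin{proof}
Put $\xi=(4/3)^{1-\theta}-1$ and $C=8c/\xi$, and take $m_0$ large. Choose a smallest $W$ with $|W|\ge m$ and $|\dd W|\le C|W|^\theta$. The set $V(H)$ is a candidate. Suppose that $w=|W|\ge4m$. Then $|\dd W|\le w/10$.

Take a balanced separation of $H[W\cup\dd W]$, with separator $S$ of size at most $2cw^\theta\le w/60$. Let $W_1,W_2$ be the parts of $W\setminus S$ on its two sides. Each has at most $11w/15$ vertices, so $w/4\le|W_i|\le3w/4$. By minimality,
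\[
|\dd W_i|>C|W_i|^\theta\ge C(1+\xi)w^{\theta-1}|W_i|.
\]
For large $m_0$, the sum of these bounds exceeds $C(1+\xi/2)w^\theta=(C+4c)w^\theta$. However, $\dd W_i\subseteq S\cup\dd W$, and a vertex of $\dd W\setminus S$ lies in at most one of the two boundaries. Their total size is thus at most $|\dd W|+2|S|\le(C+4c)w^\theta$, a contradiction.
\end{proof}

Taking $m=m_0$ shows that every member of $\F$ has a vertex of bounded degree. We may therefore fix an integer $d\ge2$ such that all members are $d$-degenerate. In particular, $H$ has at most $dh$ edges and is $(d+1)$-colourable.

\begin{lemma}\label{lem:shatter}
For every $\eta>0$ there is $q$ such that every $H\in\F$ has a set $X$ with $|X|\le\eta h$ for which all components of $H-X$ have at most $q$ vertices.
\end{lemma}
\begin{proof}
Choose $m\ge m_0$ with $Cm^{\theta-1}\le\eta$. While at least $m$ vertices remain, apply Lemma~\ref{lem:piece} to the remaining graph, add $\dd W$ to $X$, and remove $W\cup\dd W$. Each step has $|\dd W|\le\eta|W|$, so $q=4m$ works.
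\end{proof}

\begin{lemma}\label{lem:dense}
\begin{enumerate}
\item If $F$ has $f$ vertices and $e$ edges, then an $(f+10e)$-connected graph has a rooted model of $F$ for any choice of roots.
\item For every $\beta>0$ there is $C_1\ge2$ such that the following holds for all large $H\in\F$. An $H$-minor-free graph of density at least $\beta h$ has a subgraph with at most $C_1h$ vertices and minimum degree at least $h/C_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may prescribe a root for every vertex of $F$. Give the root of $x$ a set of $\deg_F(x)$ nonroot neighbours, with all these sets disjoint. Delete the roots and apply Theorem~\ref{thm:inputs}(2) to the $e$ resulting pairs. This gives a subdivision of $F$.

By (1) and Theorem~\ref{thm:inputs}(1), density $22dh$ forces an $H$ minor. For (2), apply Theorem~\ref{thm:inputs}(3) with $D=22dh$. Then use the fact that a graph of density $\rho$ has a subgraph of minimum degree at least $\rho$.
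\end{proof}

The next observation also underlies~\cite[Lemma~2.4]{NT23}.

\begin{lemma}\label{lem:minimal}
A $b$-minimal fragment is $(b/2)$-inseparable.
\end{lemma}
\begin{proof}
Let $Y$ be $b$-minimal and let $|T|\le b/2$. Suppose that two components of $G-T$ meet $Y$. One of them, say $Q$, contains at most $b/2$ vertices of $\dd Y$. The fragment $Y\cap V(Q)$ is a proper subset of $Y$. Its boundary lies in $T\cup(\dd Y\cap V(Q))$, so has size at most $b$. This contradicts minimality.
\end{proof}

\section{Rooted minors}\label{sec:rooted}
\subsection{Nearly complete graphs}
We begin with the case in which a few vertices can be spared.

\begin{lemma}\label{lem:spare}
Let $J$ have $n$ vertices, each with at most $y$ nonneighbours, where $2\le y\le n/(100d)$. Let $F$ be $d$-degenerate, let $N\subseteq V(F)$, and put
\[
s=(|N|+160d\ln y)(2+\log_2y).
\]
If $s\le y$ and $|V(F)|\le n-s$, then $J$ has a rooted model of $F$ for any choice of roots for $N$.
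\end{lemma}
\begin{proof}
Obtain $N'$ from $N$ by adding the vertices of degree at least $n/(80\ln y)$. At most $160d\ln y$ vertices are added. Assign distinct roots to these as well.

We enlarge each root $z$ to a connected set adjacent to every vertex outside it. Initially at most $y$ vertices are missed. While at most $s$ vertices have been used, $z$ has at least $n-1-2y\ge2y$ unused neighbours. Every missed vertex is adjacent to at least half of them. We can therefore add an unused neighbour of $z$ that halves the number of missed vertices. The final set has at most $2+\log_2y$ vertices. Thus all the sets together use at most $s$ vertices.

The rest of $J$ has $n'\ge n-s\ge n/2$ vertices. The maximum degree $\Delta$ of $F-N'$ satisfies $40\Delta\ln y<n/2\le n'$, and $40dy<n'$. After padding with isolated vertices, Theorem~\ref{thm:inputs}(4) embeds $F-N'$ there. The sets built above serve as the branch sets for $N'$.
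\end{proof}

The next lemma needs no spare vertices. It is the only place where hypothesis (ii) of Theorem~\ref{thm:exact} is used. Its last step is the switching argument of Sauer and Spencer~\cite{SS78}.

\begin{lemma}\label{lem:tight}
Fix $\gamma>0$ and positive integers $b_0,j_0$. Let $H\in\F$ be sufficiently large, with at most two vertices of degree greater than $(1-\gamma)h$. Suppose that $\delta(G)\ge h-1$ and that $G$ has a fragment $Y$ with
\[
|\dd Y|\le b_0,\qquad|Y\cup\dd Y|\le h+j_0.
\]
Then $G$ has an $H$ minor.
\end{lemma}
\begin{proof}
Some set $T\subseteq Y$ of at least $(h-b_0)/2^{b_0}$ vertices has a common trace on the boundary: each vertex of $T$ has the same neighbourhood $A$ in $\dd Y$. Write $|Y\cup A|=h+i$. A vertex $z\in T$ has all its neighbours in $Y\cup A$. Hence $i\ge0$, and the set $M(z)$ of its nonneighbours in $Y\cup A$ lies in $Y$ and has size at most $i$. Every vertex of $Y$ has at most $j_0$ nonneighbours in $Y\cup A$.

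Put $L=4j_0+4$ and $D=\lceil4d/\gamma\rceil$. Let $x_1,x_2$ be two vertices of largest degree in $H$. Let $X$ consist of $x_1,x_2$ and all vertices of degree at least $h/L$. Then $|X|\le2dL+2$. The complement of $G[Y]$ has bounded degree, so we can choose $T_0\subseteq T$ of size $|X|+b_0D$ whose vertices are at pairwise distance at least four in that complement. Thus $T_0$ is a clique. The sets $M(z)$, for $z\in T_0$, are disjoint and pairwise completely joined. Choose distinct vertices $z_x\in T_0$ for $x\in X$.

Contract a matching between $M(z_{x_1})$ and $M(z_{x_2})$ that covers the smaller set, and delete the unmatched vertices of the larger set. The order of $G[Y\cup A]$ drops by at most $i$. Each contracted vertex is adjacent to all of $T_0$. Delete further vertices outside $A\cup T_0$ until exactly $h$ remain. The resulting minor $J$ has the following properties.
\begin{enumerate}
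\item[(a)] Every vertex outside $A$ has at most $j_0$ nonneighbours.
\item[(b)] $T_0$ is a clique complete to $A$, and $z_{x_1},z_{x_2}$ are universal.
\item[(c)] Every vertex has at most one nonneighbour in $T_0$.
\end{enumerate}

Let $U$ be the set of nonneighbours of the vertices $z_x$, for $x\in X$. It has bounded size and avoids $A\cup T_0$. Each $u\in U$ misses a unique $z_{x(u)}$, and $x(u)\notin\{x_1,x_2\}$. So $x(u)$ has at least $\gamma h-1$ nonneighbours in $H$. At most $\gamma h/2$ vertices of $H$ have degree greater than $D$. We can therefore greedily choose distinct, pairwise nonadjacent vertices $v_u\in V(H)\setminus X$ of degree at most $D$, for $u\in U\cup A$, such that $v_u$ is not adjacent to $x(u)$ when $u\in U$.

Map each $x\in X$ to $z_x$ and each $v_u$ to $u$. Map the neighbours outside $X$ of the vertices $v_a$, for $a\in A$, to distinct unused vertices of $T_0$. Let $P$ be the domain of this injection. Its size is bounded. By (b) and (c), every edge of $H[P]$ is sent to an edge of $J$.

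Extend the injection to a bijection $\phi\colon V(H)\to V(J)$ that sends as few edges as possible to nonedges. Suppose that some edge is sent to a nonedge. It has an end $v\notin P$, and $\deg_H(v)<h/L$. No $v_a$ with $a\in A$ is adjacent to $v$, so $\phi(N_H(v))$ avoids $A$. By (a), at most $(j_0+1)h/L$ vertices $w$ fail the condition
\[
\phi(w)\text{ is adjacent to every vertex of }\phi(N_H(v)).
\]
This count includes the vertices $w\in N_H(v)$. Also $\phi(v)\notin A\cup U$. It therefore has at most $j_0$ nonneighbours, and their preimages lie outside $X$. At most $j_0h/L$ vertices $w$ are adjacent in $H$ to one of these preimages.

Since $(2j_0+1)/L<1/2$, some $w\notin P\cup\{v\}$ is in neither count. Exchange $\phi(v)$ and $\phi(w)$. All edges at $v$ or $w$ are now sent to edges, and the other edges are unaffected. This contradicts the choice of $\phi$. Hence $J$ contains $H$.
\end{proof}

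\subsection{Separations of arbitrary order}
Put $\nu_0=1/(1000d)$.

\begin{lemma}\label{lem:joining}
There is a positive integer $b_0$ with the following property. Let $H\in\F$, let $b$ be an integer with $b_0\le b\le\nu_0h/4$, and let $\delta(G)\ge h-1$. Suppose that $Y$ is a $b$-minimal fragment of $G$, and that a fragment $B\subseteq Y$ satisfies
\[
|\dd B|\le2b,\qquad|B|\le(1+2\nu_0)h,\qquad Y\not\subseteq B\cup\dd B.
\]
Then $G$ has an $H$ minor.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:piece} gives $W\subseteq V(H)$ with $3b\le|W|<12b$. For large $b_0$, its boundary $N$ satisfies
\[
|N|\le C(12b)^\theta\le b/2.
\]
We place $H-W$ inside $B$ and $H[W\cup N]$ on the other side.

The set $R=Y\setminus(B\cup\dd B)$ is nonempty and has boundary contained in $\dd B\cup\dd Y$. Hence $\delta(G[R])\ge h-1-3b\ge h/2$. Since $143db\le h/8$, Theorem~\ref{thm:inputs}(1) gives a $143db$-connected subgraph $J$ of $G[R]$. Both $V(J)$ and $B$ lie in $Y$. By Lemma~\ref{lem:minimal}, there are disjoint paths $P_x$, for $x\in N$, from $V(J)$ to $B$, whose interiors avoid both sets.

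The graph $H[W\cup N]$ has at most $13b$ vertices and at most $13db$ edges. By Lemma~\ref{lem:dense}(1), it has a model in $J$ in which each $x\in N$ is rooted at the end of $P_x$.

On the other side, $\delta(G[B])\ge h-1-2b$. Put $n=|B|$ and $y=n-h+3b$. Every vertex of $G[B]$ has at most $y$ nonneighbours, and
\[
b\le y\le3\nu_0h\le\frac n{100d},\qquad|V(H-W)|\le h-3b=n-y.
\]
Since $|N|\le C(12y)^\theta$ and $y\ge b_0$, the quantity $s$ in Lemma~\ref{lem:spare} is at most $y$ when $b_0$ is large. That lemma gives a model of $H-W$ in $G[B]$ in which each $x\in N$ is rooted at the other end of $P_x$.

For each $x\in N$, unite its two branch sets with $P_x$. These unions are connected and disjoint. Every edge of $H$ belongs to $H-W$ or to $H[W\cup N]$, so we obtain a model of $H$.
\end{proof}

\section{Inseparable sets}\label{sec:insep}
For real $k$, we call a graph $k$-connected if it is $\lceil k\rceil$-connected. We will use a consequence of Menger's theorem. In a $k$-connected graph with at most $n$ vertices, any two vertices are joined by at least $k/2$ internally disjoint paths, each with at most $2n/k$ internal vertices.

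The first two lemmas allow us to disregard a small set of vertices of $H$. The rerouting in the first is of the kind used in~\cite{NPS23}. The random reservoir in the second is of the kind used in~\cite{HNW22}.

\begin{lemma}\label{lem:connect}
For $K\ge1$ and $0<\kappa,\sigma\le1$ there is $\mu>0$ such that the following holds for large $h$. Let $S$ be a nonempty $\kappa h$-inseparable set in $G$, with $|S|\le Kh$ and $\delta(G[S])\ge\kappa h$. Then there is $S'\subseteq S$ with $|S\setminus S'|\le\sigma h/2$ such that $G$ has a $\mu h$-connected minor containing $G[S']$ as a spanning subgraph.
\end{lemma}
\begin{proof}
Put $p=2K/\kappa$. Choose $\lambda,L,\mu>0$ with
\[
(p+1)\lambda\le\min\{\kappa/2,\sigma/4\},\qquad L=2K/\lambda,\qquad
2p^2(L+2)\mu\le\min\{\lambda,\sigma\}/4.
\]
Start with one part $S$ and with $T=\varnothing$. Whenever a part has a vertex cut of size less than $\lambda h$, move that cut to $T$ and split the rest into two nonadjacent nonempty parts. As long as $|T|\le\kappa h/2$, every part has more than $\kappa h/2$ vertices, so there are fewer than $p$ parts. The process therefore stops with $|T|\le p\lambda h\le\sigma h/4$. The final parts $S_1,\ldots,S_k$ induce $\lambda h$-connected graphs, and $k<p$.

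For $i\ge2$, choose $Z_i\subseteq S_i$ of size $\lceil\mu h\rceil$. Their union $Z$ has size at most $2p\mu h\le\kappa h/2$. Inseparability gives $|Z|$ disjoint paths from $Z$ to $S_1$.

Process the parts in turn. When processing $S_i$, mark the first and last vertex in $S_i$ of every path that meets it. Replace the segment between them by a path of $G[S_i]$ with at most $L$ internal vertices. Choose each replacement to avoid the other marked vertices and the earlier replacements. This is possible because at most $(L+2)|Z|<\lambda h/2$ vertices are forbidden. The paths remain disjoint and keep their ends. Later steps add no vertex of $S_i$ to them.

At the end, the paths contain at most $p(L+2)|Z|\le\min\{\lambda,\sigma\}h/4$ vertices of $S\setminus T$. Let $S'$ be $S\setminus T$ with their internal vertices removed. Contract each path to an edge, and add these edges to $G[S']$. After deleting fewer than $\mu h$ vertices, each part is still connected. For each $i\ge2$, some new edge from $Z_i$ to $S_1$ also survives. The minor is therefore $\mu h$-connected.
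\end{proof}

\begin{lemma}\label{lem:hubs}
For $K\ge1$ and $0<\kappa,\sigma\le1$ there is $\eta>0$ such that the following holds for large $H\in\F$. Let $G$ and $S$ be as in Lemma~\ref{lem:connect}, and let $X\subseteq V(H)$ satisfy $|X|\le\eta h$. Suppose that $G[S\setminus R]$ has an $H-X$ minor whenever $|R|\le\sigma h$. Then $G$ has an $H$ minor.
\end{lemma}
\begin{proof}
Let $J$ be the minor on $S'$ given by Lemma~\ref{lem:connect}. Put $L=\lceil2K/\mu\rceil$, $\pi=\sigma/(4K)$ and $\omega=\mu\pi^L/4$. Form $R\subseteq S'$ by taking each vertex independently with probability $\pi$. Chernoff's inequality and a union bound give a choice with $|R|\le\sigma h/2$ and with the following properties in $J$.
\begin{enumerate}
\item[(a)] Each vertex has at least $\omega h$ neighbours in $R$.
\item[(b)] Any two vertices are joined by at least $\omega h$ internally disjoint paths whose interiors lie in $R$ and have size at most $L$.
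\end{enumerate}
By hypothesis, $G[S'\setminus R]$ contains a model of $H-X$. For $v\notin X$, select a vertex $z_v$ of its branch set. For $x\in X$, select distinct vertices $z_x\in R$.

We grow the branch set of each $x\in X$ from $z_x$ inside $R$. Its targets are the vertices $z_v$ with $v\in N_H(x)$. Suppose that fewer than $\omega h/2$ vertices of $R$ have been used. By (a) and averaging, some unused $u\in R$ is adjacent to at least an $\omega/(2K)$ fraction of the targets not yet reached. By (b), we can join $u$ to $z_x$ through at most $L$ unused vertices of $R$. Add this path to the branch set. All targets are reached after at most $1+(2K/\omega)\ln(1+\deg_H(x))$ steps.

It remains to check the number of used vertices. Since $\ln(1+a)\le\ln(1/\eta)+\eta a$ for $a\ge0$ and $\eta\le1$,
\[
\sum_{x\in X}\bigl(1+\ln(1+\deg_H(x))\bigr)\le\eta\bigl(1+\ln(1/\eta)+2d\bigr)h.
\]
The number of used vertices is at most this sum times a constant independent of $\eta$. It is less than $\omega h/2$ for small $\eta$. Thus the construction can be completed, and it gives a model of $H$ in $J$.
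\end{proof}

We next embed the small components in a graph of linear order. The relevant condition on $H$, for a real number $t\ge h$, is
\begin{equation}\label{eq:tau}
\tau_r(H)\le(1-\gamma/r)\,t\qquad\text{for every }r\ge2.
\end{equation}

\begin{lemma}\label{lem:regular}
Fix $0<\gamma,\nu\le1$, $0<\eps\le\gamma\nu/50$ and $K,q\ge1$, and let $h$ be large. Suppose that $H$ and $t\ge h$ satisfy~\eqref{eq:tau}, and that the components of $H-X$ have at most $q$ vertices. If
\[
(1+\nu-\eps)t\le|V(G)|\le Kh,\qquad\delta(G)\ge(1-2\eps)t,
\]
then $G$ has an $H-X$ minor.
\end{lemma}
\begin{proof}
Put $\rho=\eps/(4K)$, and choose $0<\xi\le\rho$ small in terms of $\eps,\nu,K,q$. Apply the degree form of the regularity lemma~\cite{KS96}. It partitions $V(G)$ into an exceptional set of at most $\eps h/4$ vertices and a bounded number $k$ of clusters of equal size $m\le\eps h/4$. After removing at most $\eps h/2$ edges at each vertex, the clusters are independent, and each pair of clusters is $\xi$-regular with density zero or greater than $\rho$. Let $\Gamma$ be the graph on the clusters whose edges are the pairs of positive density. The embedding lemma~\cite{KS96} gives the following property.
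\begin{quote}
Given $r\le3/\nu$ pairwise adjacent clusters and a subset of size at least $\eps m$ in each, $G$ contains a complete $r$-partite graph having a part of size $q$ in each subset.
\end{quote}

The graph $\Gamma$ has minimum degree at least $\ell=\lceil(1-3\eps)t/m\rceil$. Moreover,
\[
\ell m\le(1-2\eps)t,\qquad km\ge(1+\nu-2\eps)t,
\]
so $\ell/(k-\ell)\le1/\nu$. Apply Theorem~\ref{thm:inputs}(5) to the complement of $\Gamma$. This partitions $\Gamma$ into $k-\ell$ cliques, whose sizes $r_i$ satisfy
\[
1\le r_i\le3/\nu,\qquad\sum_i(r_i-1)=\ell.
\]

For $r\ge2$, a component $Q$ of $H-X$ has a model with $2|V(Q)|-\alpha_r(Q)$ vertices in the complete $r$-partite graph with parts of size $q$. Indeed, represent a largest $r$-colourable induced subgraph by single vertices, placed according to colour. Represent each other vertex by an edge between two parts. Such an edge is adjacent to every other vertex of the host. Call $2|V(Q)|-\alpha_r(Q)$ the $r$-cost of $Q$. The total $r$-cost of all components is
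\[
2(h-|X|)-\alpha_r(H-X)\le2h-\alpha_r(H).
\]

Assign the components independently to the cliques, choosing clique $i$ with probability $(r_i-1)/\ell$. Cliques of size one receive nothing. For $r_i\ge2$, the expected $r_i$-cost assigned to clique $i$ is at most
\[
\frac{r_i-1}{\ell}\bigl(2h-\alpha_{r_i}(H)\bigr)
=\frac{r_i\tau_{r_i}(H)}{\ell}
\le\frac{1-\gamma\nu/3}{1-3\eps}\,r_im
\le(1-3\eps)r_im.
\]
Its variance is at most $4q^2h$. Since $k$ is bounded and $m\ge h/k$, Chebyshev's inequality gives an assignment in which every clique $i$ receives cost at most $(1-2\eps)r_im$.

Embed the components assigned to each clique one at a time. For each model, match its parts in decreasing order of size with the clusters in increasing order of current use. Each part has size at most $q$, so the numbers of used vertices in two clusters of the clique never differ by more than $q$. No cluster therefore loses more than $(1-2\eps)m+q\le(1-\eps)m$ vertices. The displayed embedding property applies at every step.
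\end{proof}

\begin{theorem}\label{thm:large}
For $0<\gamma,\nu\le1$ there is $\eps>0$ such that the following holds for every $\kappa>0$ and all sufficiently large $H\in\F$. Let $t\ge h$ satisfy~\eqref{eq:tau}. If $G$ has a $\kappa h$-inseparable set $Y$ with
\[
\delta(G[Y])\ge(1-\eps)t,\qquad|Y|\ge(1+\nu)t,
\]
then $G$ has an $H$ minor.
\end{theorem}
\begin{proof}
Put $a=1/(d+1)$, $\eps=\min\{\gamma\nu/50,a/10\}$ and $\beta=a/40$. Take $C_1$ from Lemma~\ref{lem:dense}(2), and put $M=\lceil6C_1\rceil$ and $K=MC_1+4$. We may assume that $\kappa\le1/C_1$. Take $\eta$ from Lemma~\ref{lem:hubs} with $\sigma=\eps$, and then take $q$ and $X$ from Lemma~\ref{lem:shatter}. Finally let $h$ be large.

Suppose that $G$ has no $H$ minor. We will find a nonempty set $S\subseteq Y$ with $|S|\le Kh$ and $\delta(G[S])\ge\kappa h$, such that $G[S\setminus R]$ has an $H-X$ minor whenever $|R|\le\eps h$. Lemma~\ref{lem:hubs} then gives a contradiction.

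Call a subgraph \emph{compact} if it has at most $C_1h$ vertices and minimum degree at least $h/C_1$. Choose disjoint compact subgraphs of $G[Y]$ until there are $M$ of them or no further choice is possible. Let $Z$ be the union of their vertex sets.

\smallskip\noindent\emph{Case 1. There are $M$ compact subgraphs.}
Take $S=Z$ and fix $R$. Embed the components $Q$ of $H-X$ successively, using $2|V(Q)|$ vertices for each. At most $3h$ vertices are ever used or in $R$. Some compact subgraph has therefore lost at most $h/(2C_1)$ vertices. Its remainder is nonempty and has minimum degree at least $h/(2C_1)$, so it contains $K_{q,q}$ by Theorem~\ref{thm:inputs}(6). The edges of a matching of size $|V(Q)|$ in this graph form the next model.

\smallskip\noindent\emph{Case 2. There are fewer than $M$, and $|Y\setminus Z|\ge4h$.}
By Lemma~\ref{lem:dense}(2), the graph $G[Y\setminus Z]$ has density less than $\beta h$. At least half its vertices have degree at most $4\beta h$ in it. Choose a set $P$ of $2h$ such vertices. Each has at least $(1-a/5)h$ neighbours in $Z$. Take $S=Z\cup P$ and fix $R$.

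Each component $Q$ has an independent set $I$ of size at least $a|V(Q)|$. In a copy of $K_{q,q}$ between $P$ and $Z$, represent $I$ by single vertices of $P$ and the other vertices of $Q$ by disjoint edges. This uses $|V(Q)|$ vertices of $P$ and at most $(1-a)|V(Q)|$ vertices of $Z$. Throughout the process, at least $h/2$ vertices of $P\setminus R$ are unused. Each of them has at least
\[
(1-a/5)h-\eps h-(1-a)h\ge ah/2
\]
unused neighbours in $Z\setminus R$. Theorem~\ref{thm:inputs}(6) thus supplies the next copy of $K_{q,q}$.

\smallskip\noindent\emph{Case 3. Neither preceding case applies.}
Then $|Y|\le Kh$. Take $S=Y$. For every $R$ of size at most $\eps h$, Lemma~\ref{lem:regular} applies to $G[Y\setminus R]$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:asym}}
The lower bound is~\eqref{eq:lower}. For the upper bound, fix $0<\zeta\le1$, write $\tau=\tau(H)$, and let $\delta(G)\ge(1+\zeta)\tau$. Put $t=(1+\zeta/3)\tau$. Then $t\ge h$ and $\tau\le(1-\zeta/4)t$, so~\eqref{eq:tau} holds with $\gamma=\zeta/4$.

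Since $V(G)$ has empty boundary, there is a $(\zeta h/6)$-minimal fragment $Y$. It is $(\zeta h/12)$-inseparable by Lemma~\ref{lem:minimal}, and
\[
|Y|>\delta(G[Y])\ge(1+5\zeta/6)\tau\ge(1+\zeta/3)t.
\]
For large $h$, Theorem~\ref{thm:large} with $\nu=\zeta/3$ gives an $H$ minor. As $\zeta$ was arbitrary, the theorem follows.

\subsection{Proof of Theorem~\ref{thm:exact}}
Hypothesis (i) is equivalent to~\eqref{eq:tau} with $t=h$. Take $\eps$ from Theorem~\ref{thm:large} for $\gamma$ and $\nu_0$. By decreasing it, we may assume that $\eps\le\nu_0/2$. Take $b_0$ from Lemma~\ref{lem:joining}, and choose an integer $j_0\ge\max\{2,b_0\}$ such that
\begin{equation}\label{eq:j0}
160d\,(\ln j)(2+\log_2j)\le j-b_0\qquad\text{for all }j>j_0.
\end{equation}
Let $h$ be large, and suppose that $\delta(G)\ge h-1$ and that $G$ has no $H$ minor.

Put $b_i=2^ib_0$, and let $k$ be the largest index with $b_k\le\eps h/2$. Starting inside $V(G)$, choose fragments
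\[
Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_k
\]
such that $Y_i$ is $b_i$-minimal. By Lemma~\ref{lem:minimal}, $Y_k$ is $(\eps h/8)$-inseparable. Also $\delta(G[Y_k])\ge h-1-b_k\ge(1-\eps)h$. Theorem~\ref{thm:large} therefore gives $|Y_k|<(1+\nu_0)h$. Let $i$ be the least index for which
\begin{equation}\label{eq:first}
|Y_i|\le(1+\nu_0)h+2(b_k-b_i).
\end{equation}
In particular, $|Y_i|\le(1+2\nu_0)h$.

\smallskip\noindent\emph{Case 1. $i\ge1$.}
Inequality~\eqref{eq:first} fails for $i-1$. Since $b_i=2b_{i-1}$,
\[
|Y_{i-1}|>(1+\nu_0)h+2(b_k-b_i)+b_i\ge|Y_i|+|\dd Y_i|.
\]
Thus $Y_{i-1}\not\subseteq Y_i\cup\dd Y_i$. Lemma~\ref{lem:joining}, with $Y=Y_{i-1}$, $B=Y_i$ and $b=b_{i-1}$, gives an $H$ minor.

\smallskip\noindent\emph{Case 2. $i=0$.}
Write $|Y_0\cup\dd Y_0|=h+j$. If $j\le j_0$, then Lemma~\ref{lem:tight} gives an $H$ minor. Suppose that $j>j_0$, and put $n=|Y_0|$. Every vertex of $G[Y_0]$ has at most $j$ nonneighbours, and
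\[
n\ge h+j-b_0,\qquad j\le2\nu_0h+b_0\le\frac n{100d}.
\]
By~\eqref{eq:j0}, Lemma~\ref{lem:spare} applies with $y=j$, $F=H$ and $N=\varnothing$. It again gives an $H$ minor.

\smallskip
Both cases are contradictory, so $\delta^*(H)\le h-1$. The graph $K_{h-1}$ gives equality. The proofs of Theorems~\ref{thm:exact} and~\ref{thm:main} are complete.

\end{document}
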